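\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Periodic torus orbits in a compact set]{The volume of periodic torus orbits in a compact set: an elementary proof}
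\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. Einsiedler, Lindenstrauss, Michel and Venkatesh showed that the periodic orbits of the diagonal group which lie in a given compact subset of $\PGL_n(\Z)\backslash\PGL_n(\R)$ and have discriminant at most $D$ have total volume $O(D^\varepsilon)$. Their proof depends on the measure classification theorem of Einsiedler, Katok and Lindenstrauss.

We give a short self-contained proof for all $n\geq3$. It uses no measure classification, no leafwise measures and none of Ratner's theorems. The tools are Minkowski's convex body theorem, Poincar\'e recurrence, Lusin's theorem and the chain rule for Shannon entropy. The strategy is adapted from work of Einsiedler and Lindenstrauss on products of copies of $\SL_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periodic orbits, their volume and their discriminant}\label{sec:definitions}
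Let $X=\PGL_n(\Z)\backslash\PGL_n(\R)$ be the space of lattices in $\R^n$ up to homothety, and let $H<\PGL_n(\R)$ be the diagonal subgroup. An orbit $xH$ is \emph{periodic} if the stabilizer of $x$ is a lattice in $H$. Such orbits correspond to ideal classes of orders in totally real number fields of degree $n$.

There are two measures of the size of a periodic orbit. A fixed Haar measure on $H$ induces a measure $\vol$ on the orbit, whose total mass is the \emph{volume}. The \emph{discriminant} is defined in \cite[\S2.3]{ELMV} as follows.\footnote{Numbering in \cite{ELMV} refers to the arXiv version of July 2006.} Let $\mathfrak h\subset\mathfrak g$ be the Lie algebras of $H$ and $\PGL_n(\R)$. Fix a $\PGL_n(\Z)$-stable rational lattice in $\mathfrak g$ and a rational invariant trace form. The lattice determines a lattice $V_\Z$ in $V=(\wedge^{n-1}\mathfrak g)^{\otimes 2}$. Let $w_0\in\wedge^{n-1}\mathfrak h$ have norm one for the form, and put
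\[
\iota(g)=\Ad(g)w_0\otimes\Ad(g)w_0\in V\qquad (g\in\GL_n(\R)).
\]
The map $\iota$ is smooth, and $\iota(g)=\iota(g')$ exactly when $g^{-1}g'$ normalizes $\mathfrak h$, that is, when it is a monomial matrix. If $g$ represents a point of a periodic orbit, then $\iota(g)$ is rational. The discriminant of the orbit is the least positive integer $d$ with $d\,\iota(g)\in V_\Z$.

\subsection{Orbits within a compact set: statement of the result}
A conjecture of Margulis, which goes back to Cassels and Swinnerton-Dyer \cite{CSD}, predicts that for $n\geq 3$ a compact subset of $X$ contains only finitely many periodic orbits. Our purpose is to give a simpler proof of the following theorem of Einsiedler, Lindenstrauss, Michel and Venkatesh.

\begin{Theorem}[{\cite[Theorem 1.4]{ELMV}}]\label{thm:main}
Suppose that $n\geq3$, that $\Omega\subset X$ is compact and that $\varepsilon>0$. Then for all $D\geq1$
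\[
\sum \vol(xH)\ll_{\varepsilon,\Omega}D^{\varepsilon},
\]
where the sum is over the periodic orbits $xH\subset\Omega$ of discriminant at most $D$.
\end{Theorem}

The theorem fails for $n=2$ \cite[Theorem 1.5]{ELMV}. It is the only dynamical input in the sharpening of Minkowski's bound for ideal classes given in \cite[Theorem 6.3]{ELMV}.

\subsection{Earlier work: the role of measure rigidity}
In \cite{ELMV} the spacing of periodic orbits is used to show that a counterexample would produce a compactly supported invariant measure of positive entropy. Such a measure is then excluded by the classification theorem of Einsiedler, Katok and Lindenstrauss \cite{EKL}, and this is where the difficulty lies. The classification uses the theory of leafwise measures, the high entropy method \cite{EK}, the low entropy method \cite{Li} and Ratner's measure classification \cite{Ra}. Noncompactness of the support then comes from \cite{LW}.

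One can shorten the deduction by quoting the dimension bounds for bounded orbits in \cite{EKL}, but these are consequences of the same classification. We know of no earlier proof of Theorem~\ref{thm:main} that avoids it. Later results, such as Khayutin's entropy bounds \cite{Kh} and the equidistribution theorem in the recent preprint \cite{OA}, concern whole packets of orbits. A packet has volume $D^{1/2+o(1)}$, so these results do not see a collection of volume $D^\varepsilon$.

The proof below uses none of the results just mentioned, and it does not divide into high and low entropy cases. It does not classify measures, and we do not reprove the results of \cite{ELMV} on compact quotients. As in \cite{ELMV}, the implied constant is ineffective.

\subsection{Outline of the proof}
Let $Y\subset X$ be compact and invariant under the positive diagonal matrices. For each root group $U_{ij}=\{u_{ij}(s):s\in\R\}$, consider the \emph{slice} $S_{ij}(x)=\{s:xu_{ij}(s)\in Y\}$ of $Y$ through a point $x\in Y$. We use three facts.
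\begin{enumerate}
\item[(a)] Distinct points of $Y$ on one $U_{lk}$-orbit have different slices $S_{lk}$ (Lemma~\ref{lem:aperiodic}).
\item[(b)] Typical points on one $U_{ij}$-orbit have the same slice $S_{lk}$, provided that $k\notin\{i,j\}$ (Lemma~\ref{lem:hopf}).
\item[(c)] As a lattice moves in $Y$ along a $U_{ij}$-orbit, its $k$-th coordinate, written as a linear form in a reduced basis, seldom returns very close to an earlier direction (Proposition~\ref{prop:returns}).
\end{enumerate}
Suppose that the periodic orbits in $Y$ have large volume. Since they are well spaced, we can magnify them by a diagonal matrix and find, in the limit, pairs of typical points on one $U_{ij}$-orbit. Chaining such pairs at many scales gives $R^\kappa$ typical points on a $U_{ij}$-segment of length $R$, for some $\kappa>0$. Choose a third index $k$. By (c), the $k$-th linear forms of these lattices are again well spaced. The same magnification now gives pairs on one $U_{lk}$-orbit, for some $l$. By (b), the two points of such a pair have the same slice $S_{lk}$. This contradicts (a).

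\subsection{Sources of the argument}
The closest earlier work is that of Einsiedler and Lindenstrauss \cite{EL} on arithmetic quotients of products of copies of $\SL_2$. They combine polynomial recurrence along one unipotent group with a Diophantine estimate to obtain entropy along a second one. They do this conditionally on the leafwise measures of the second group, and deduce invariance. The scheme above is theirs in this sense. It has antecedents in the work of Host \cite{Ho} and of Bourgain and Lindenstrauss \cite{BL}.

We add two things. The first is a Diophantine estimate for bounded orbits in $\SL_n$, namely (c). The second is the use of slices and couplings in place of leafwise measures, which makes the remaining steps elementary.

Several individual steps have known models. Fact (a) is in the spirit of \cite{CSD}, and the way it is used follows Katok and Spatzier \cite{KS}. Fact (b) is a set-valued form of the product structure in \cite{EK,Li}, proved by Hopf's argument. The proof of (c) uses the principle, also found in \cite{BL}, that integral matrices which almost commute must commute. Choosing a scale by the chain rule is standard in fractal geometry; see for instance \cite{HS}. The spacing of periodic orbits (Lemma~\ref{lem:spacing}) and its use as a source of entropy are taken from \cite{ELMV}, where the idea is traced to Linnik.

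\section{The description of bounded orbits}\label{sec:bounded}

In this section we prove (a), (b) and (c), together with the spacing of periodic orbits. Entropy plays no part here.

\subsection{Notation}
Put $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$. We identify $X$ with $\Gamma\backslash G$, and $\Gamma g$ with the lattice of row vectors $\Z^ng$. The identity component of $H$ is then the group $A$ of matrices $a=\operatorname{diag}(a_1,\dots,a_n)\in G$ with all $a_p>0$. For any matrix $g$,
\begin{equation}\label{eq:conj}
(a^{-1}ga)_{pq}=g_{pq}\,a_q/a_p .
\end{equation}
Let $e_1,\dots,e_n$ be the standard column vectors and $E_{ij}$ the matrix units. For $i\neq j$ put $u_{ij}(s)=I+sE_{ij}$ and $U_{ij}=u_{ij}(\R)$.

Throughout, $Y\subset X$ is a nonempty compact $A$-invariant set. Choose a Borel map $x\mapsto\tilde x$ from $Y$ to a compact subset of $G$ with $x=\Gamma\tilde x$. Write
\[
v_k(x)=\frac{\tilde xe_k}{|\tilde xe_k|}
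\]
for the direction of the $k$-th column of $\tilde x$. Implied constants may depend on $n$, on $Y$, on this map and on the choices made in \S\ref{sec:definitions}. Logarithms are to base $2$.

By compactness, the nonzero vectors of the lattices in $Y$ have length $\gg1$. Since $\inf_{a\in A}\|wa\|_\infty=|w_1\cdots w_n|^{1/n}$, it follows that
\begin{equation}\label{eq:product}
|w_1\cdots w_n|\gg1\qquad\text{for every nonzero vector $w$ of a lattice in $Y$.}
\end{equation}
Let $M$ be a nonzero integral $n\times n$ matrix. A nonzero row of $M\tilde x$ is a vector of the lattice $x$ with all coordinates $O(\|M\|)$. So \eqref{eq:product} bounds its $k$-th coordinate from below, and
\begin{equation}\label{eq:liouville}
|Mv_k(x)|\gg\|M\|^{1-n}\qquad(x\in Y,\ 1\leq k\leq n).
\end{equation}

\subsection{Slices along root groups}

\begin{Definition}
For $x\in Y$ and $i\ne j$ let $S_{ij}(x)=\{s\in\R: xu_{ij}(s)\in Y\}$.
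\end{Definition}

This is a closed set containing $0$. By \eqref{eq:conj},
\begin{equation}\label{eq:scaling}
S_{ij}(xa)=(a_j/a_i)\,S_{ij}(x)\qquad(a\in A).
\end{equation}

\begin{Lemma}\label{lem:aperiodic}
If $x$ and $x'=xu_{lk}(r)$ both lie in $Y$ and $r\neq0$, then $S_{lk}(x')\neq S_{lk}(x)$. In particular $x'\neq x$.
\end{Lemma}

\begin{proof}
We have $S_{lk}(x')=S_{lk}(x)-r$. If the two slices are equal, then $xu_{lk}(mr)\in Y$ for all $m\in\Z$. Given $\eta>0$, Minkowski's convex body theorem provides a nonzero vector $w$ of $x$ with $|w_p|\leq\eta$ for all $p\neq k$. By \eqref{eq:product}, $w_l\neq0$. Multiplication by $u_{lk}(mr)$ replaces $w_k$ by $w_k+mrw_l$ and fixes the other coordinates. For a suitable $m$ we have $|w_k+mrw_l|\leq|r|\eta$. Then \eqref{eq:product} gives $|r|\eta^n\gg1$, which is false for small $\eta$.
\end{proof}

\begin{Lemma}\label{lem:hopf}
Let $\mu$ be an $A$-invariant probability measure on $Y$, let $i,j,k$ be distinct, and let $l\neq k$. There is a set $Y'\subset Y$ of full measure such that $S_{lk}(x)=S_{lk}(x')$ whenever $x,x'\in Y'$ lie on the same $U_{ij}$-orbit.
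\end{Lemma}

\begin{proof}
At least one of $i,j$ lies outside $\{l,k\}$, so there is $a\in A$ with $a_l=a_k$ and $a_j<a_i$. Let $Y'$ be the set of $x\in Y$ such that $xa^m\to x$ along some sequence $m\to+\infty$. It has full measure by Poincar\'e recurrence.

Let $x$ and $x'=xu_{ij}(s)$ lie in $Y'$, and let $r\in S_{lk}(x')$. The points
\[
x'u_{lk}(r)a^m=xa^m\,u_{ij}\bigl((a_j/a_i)^ms\bigr)\,u_{lk}(r)
\]
lie in $Y$ and accumulate at $xu_{lk}(r)$. Hence $r\in S_{lk}(x)$. The opposite inclusion follows by symmetry.
\end{proof}

\subsection{Discreteness of periodic orbits and of unipotent returns}
The next lemma is a variant of \cite[Proposition 2.3]{ELMV}. It is the only place where the discriminant is used.

\begin{Lemma}\label{lem:spacing}
There is $c_0>0$ with the following property. Let $\mathcal C\subset Y$ be a finite union of periodic $H$-orbits of discriminant at most $D$, and let $x\in\mathcal C$. Then
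\[
\vol\{x'\in\mathcal C: |v_k(x')-v_k(x)|\leq c_0D^{-2}\text{ for all }k\}\ll1 .
\]
\end{Lemma}

\begin{proof}
The map $\iota$ takes the same value at $\tilde x$ as at the matrix with columns $v_1(x),\dots,v_n(x)$. The latter matrices lie in a fixed compact subset of $\GL_n(\R)$, on which $\iota$ is Lipschitz. So $\|\iota(\tilde x')-\iota(\tilde x)\|\ll c_0D^{-2}$ for $x'$ in the set above. On the other hand, distinct rational points of $V$ with denominators at most $D$ are at distance $\gg D^{-2}$.

For small $c_0$ we conclude that $\iota(\tilde x')=\iota(\tilde x)$. Thus $\tilde x^{-1}\tilde x'$ is a monomial matrix, and it lies in a fixed compact subset of $G$. The monomial matrices in $G$ form finitely many cosets $\sigma A$. Our set is therefore covered by boundedly many sets $x\sigma A_0$, with $A_0\subset A$ a fixed compact set. Each contributes at most the Haar measure of $A_0$.
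\end{proof}

\begin{Proposition}\label{prop:returns}
Let $i,j,k$ be distinct, put $N=2n^2$, and let $R$ be sufficiently large. Suppose that $z\in Y$ and that $\Sigma\subset S_{ij}(z)\cap[-R,R]$ is a set for which the vectors $v_k(zu_{ij}(s))$, $s\in\Sigma$, are all within $R^{-N}$ of each other. Then
\[
\#\{\floor s:s\in\Sigma\}\ll(\log R)^n .
\]
\end{Proposition}

\begin{proof}
The returns give elements of $\Gamma$ with a common approximate eigenvector. We show that these commute, and then count them as one counts units in a number field.

Write $u=u_{ij}$, and let $g_s$ be the chosen lift of $zu(s)$. For $s,s'\in\Sigma$ put
\[
\gamma(s,s')=g_s\,u(s'-s)\,g_{s'}^{-1}\in\Gamma .
\]
These matrices have norm $O(R)$ and satisfy $\gamma(s,s')\gamma(s',s'')=\gamma(s,s'')$. Since $u$ fixes $e_k$, we have $\gamma(s,s')g_{s'}e_k=g_se_k$. Fix $s_0\in\Sigma$ and put $v=v_k(zu(s_0))$. The hypothesis shows that each $\gamma=\gamma(s,s')$ satisfies
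\begin{equation}\label{eq:eigen}
\gamma v=\theta v+O(R^{1-N}),\qquad\text{where }\theta=|g_se_k|/|g_{s'}e_k|\ll1 .
\end{equation}
If $\gamma,\gamma'$ are two of these matrices and $M=\gamma\gamma'-\gamma'\gamma$, then $|Mv|\ll R^{2-N}$ and $\|M\|\ll R^2$. As $N>2n$, \eqref{eq:liouville} forces $M=0$.

The matrices $\gamma(s,s')$ can therefore be triangularized simultaneously over $\C$. Their diagonal entries $\chi_1(s,s'),\dots,\chi_n(s,s')$ satisfy
\[
\chi_p(s,s')=\chi_p(s,s_0)/\chi_p(s',s_0),\qquad R^{-1}\ll|\chi_p(s,s')|\ll R.
\]
Divide $\Sigma$ into $O((\log R)^n)$ classes according to the $n$ integers $\floor{\log|\chi_p(s,s_0)|}$. It remains to show that $\floor s$ takes boundedly many values on each class.

Let $s,s'$ lie in one class, and put $\gamma=\gamma(s,s')$. The eigenvalues of $\gamma$ have modulus at most $2$. Its characteristic polynomial is integral, so they belong to a finite set $\Xi\subset\C$ depending only on $n$. Evaluating the determinant in an orthonormal basis containing $v$, we get from \eqref{eq:eigen} that
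\[
|\det(\gamma-\theta I)|\ll R^{1-N}R^{n-1}=(R^{1-2n})^n .
\]
So some $\xi\in\Xi$ is within $O(R^{1-2n})$ of $\theta$, and $\gamma v=\xi v+O(R^{1-2n})$. Two such matrices with the same $\xi$ are equal, by \eqref{eq:liouville} applied to their difference.

Thus, with $s'$ fixed, $\gamma(s,s')$ takes at most $\#\Xi$ values as $s$ runs over the class of $s'$. Finally, if $\gamma(s_1,s')=\gamma(s_2,s')$, then $u(s_2-s_1)=g_{s_1}^{-1}g_{s_2}$, and so $|s_1-s_2|\ll1$.
\end{proof}

\section{Periodic $H$-orbits, entropy and couplings}\label{sec:entropy}

In this section we deduce Theorem~\ref{thm:main} from two propositions and prove the first of them. The first turns entropy into pairs of points on an orbit of a root group. The second says that for $n\geq 3$ there are no such pairs.

\subsection{Entropy and pairs along root groups}
We write $\Ent(\alpha\mid W)$ for the Shannon entropy of a finitely valued random variable $\alpha$, conditioned on a random variable or $\sigma$-algebra $W$. We use the following standard facts.
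\begin{itemize}
\item The chain rule holds, and further conditioning does not increase entropy.
\item If $W$ confines $\alpha$ to at most $m$ values, then $\Ent(\alpha\mid W)\leq\log m$.
\item If each value of $\alpha$ has probability at most $p$, then $\Ent(\alpha)\geq\log(1/p)$.
\end{itemize}

For $x\in Y$ and an integer $t\geq0$, let $Q^k_t(x)$ be the dyadic cube of side $2^{-t}$ in $\R^n$ containing $v_k(x)$. A \emph{coupling} of a probability measure $\mu$ on $Y$ is a probability measure on $Y\times Y$ with both marginals equal to $\mu$. For $0<\delta\leq1$ define the compact set
\[
\Delta_{ij}(\delta)=\{(y,y')\in Y\times Y: y'=yu_{ij}(r)\text{ for some $r$ with }\delta\leq|r|\leq\delta^{-1}\}.
\]
Limits of measures are weak$^*$ limits. Recall that a lower bound for the measure of a closed set passes to such limits.

\begin{Proposition}\label{prop:zoom}
Fix an index $k$ and $c>0$. For each $T$ in an infinite set of positive integers, let $x_T,z_T$ be random points of $Y$ with
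\[
\Ent\bigl(Q^k_T(x_T)\mid z_T\bigr)\geq cT .
\]
Assume that the laws of the $x_T$ are $A$-invariant and converge to $\mu$. Then, along a subsequence, there are random points $x_T'$ and (nonrandom) elements $a^{(T)}\in A$ such that
\begin{enumerate}
\item $(x_T',z_T)$ has the same law as $(x_T,z_T)$;
\item the laws of $(x_Ta^{(T)},x'_Ta^{(T)})$ converge to a coupling of $\mu$ which gives positive mass to $\Delta_{lk}(\delta)$ for some $l\neq k$ and some $\delta>0$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{prop:nopairs}
Let $n\geq3$, and let $\mu$ be an $A$-invariant probability measure on $Y$. Then every coupling of $\mu$ gives mass zero to every set $\Delta_{ij}(\delta)$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:zoom} and~\ref{prop:nopairs}]
The set $Y=\{x:xA\subset\Omega\}$ is compact and $A$-invariant, and it contains all the orbits in question. If the theorem fails, there is a sequence of numbers $D\geq 1$ and of finite unions $\mathcal C\subset Y$ of periodic orbits of discriminant at most $D$, with $\vol(\mathcal C)/D^\varepsilon\to\infty$.

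Let $x$ be a random point of $\mathcal C$, chosen according to normalized volume. Its law is $A$-invariant. Let $T=2\log D+O(1)$ be the least positive integer with $\sqrt n\,2^{-T}\leq c_0D^{-2}$. By Lemma~\ref{lem:spacing}, each value of $(Q^1_T(x),\dots,Q^n_T(x))$ has probability $O(1/\vol(\mathcal C))$. Hence
\[
\log\vol(\mathcal C)-O(1)\leq\sum_{k=1}^n\Ent\bigl(Q^k_T(x)\bigr)\leq n^2T+O(1).
\]
It follows that $T\to\infty$, and that eventually $\Ent(Q^k_T(x))\geq\varepsilon T/(3n)$ for some $k$. Pass to a subsequence along which $T$ increases, $k$ is constant, and the laws of $x$ converge. Their limit $\mu$ is an $A$-invariant probability measure on $Y$. Proposition~\ref{prop:zoom}, with $z_T$ constant, now gives a coupling of $\mu$ that contradicts Proposition~\ref{prop:nopairs}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:zoom}}
We find a scale at which the law of $v_k(x_T)$ branches, choose two points that separate at this scale, and magnify. Take $T$ large, and write $x$, $z$, $Q_t$ for $x_T$, $z_T$, $Q^k_t(x_T)$. Implied constants may depend on $c$, but not on $T$.

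\emph{Choice of the scale.} Fix an integer $L\geq4(2n+1)/c$. Divide the space of real $n\times n$ matrices into a grid of cubes of side $T^{-2}$, and let $P$ be the cube containing $\tilde x$. The pair $(Q_0,P)$ takes $O(T^{2n^2})$ values. With $J=\lceil T/L\rceil$, the chain rule gives
\[
\sum_{q=0}^{J-1}\Ent(Q_{qL+L}\mid Q_{qL},P,z)=\Ent(Q_{JL}\mid Q_0,P,z)\geq cT-O(\log T).
\]
So there is an integer $t\geq0$ such that
\[
\Ent(Q_{t+L}\mid W)\geq cL/2,\qquad\text{where }W=(Q_t,P,z).
\]

\emph{Choice of the pair.} Let $x'$ be a conditionally independent copy of $x$ given $W$. Then (1) holds, and almost surely $v_k(x')\in Q_t$ and $\tilde x'\in P$. Let $\mathcal E$ be the event that $|v_k(x)-v_k(x')|\geq2^{-t-L}$. Given $W$ and $x'$, there are at most $2^{nL}$ possibilities for $Q_{t+L}$, and at most $3^n$ if $\mathcal E$ fails. Revealing first whether $\mathcal E$ occurs, we obtain
\[
cL/2\leq\Ent(Q_{t+L}\mid W)=\Ent(Q_{t+L}\mid W,x')\leq1+2n+nL\,\Prob(\mathcal E).
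\]
By the choice of $L$, this gives $\Prob(\mathcal E)\geq c/(4n)$.

\emph{Magnification.} Put $g=\tilde x^{-1}\tilde x'$, so that $x'=xg$ and $g=I+O(T^{-2})$. The lifts lie in a compact set, and the unit vectors $v_k(x)$, $v_k(x')$ are within $O(T^{-2})$ of each other. Therefore
\[
\max_{p\neq k}|g_{pk}|\asymp\dist(ge_k,\R e_k)\asymp\dist\bigl(v_k(x'),\R v_k(x)\bigr)\asymp|v_k(x')-v_k(x)| .
\]
On $\mathcal E$ this quantity is $\asymp2^{-t}$. Hence there are $\delta>0$, independent of $T$, and an index $l\neq k$ such that with probability at least $c/(4n^2)$
\begin{equation}\label{eq:good}
\delta\leq2^t|g_{lk}|=2^t\max_{p\neq k}|g_{pk}|\leq\delta^{-1}.
\end{equation}
Let $a=a^{(T)}\in A$ be proportional to the diagonal matrix with entry $1$ in place $l$, entry $2^t$ in place $k$, and entry $T$ in all other places. By \eqref{eq:conj}, conjugation by $a$ has the following effect on $g$.
\begin{itemize}
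\item It fixes the diagonal entries.
\item It multiplies the off-diagonal entries outside column $k$ by at most $T$.
\item It multiplies $g_{lk}$ by $2^t$, and $g_{pk}$ by $2^t/T$ for $p\neq k,l$.
\end{itemize}
So whenever \eqref{eq:good} holds,
\[
x'a=xa\,(a^{-1}ga),\qquad a^{-1}ga=u_{lk}(2^tg_{lk})+O(1/T).
\]

Pass to a subsequence along which $l$ is constant and the laws of $(xa,x'a)$ converge, say to $\lambda$. Both $xa$ and $x'a$ have the same law as $x$, so $\lambda$ is a coupling of $\mu$. For $\eta>0$ consider the closed set of pairs $(y,y')\in Y\times Y$ such that $y'$ is at distance at most $\eta$ from $\{yu_{lk}(r):\delta\leq|r|\leq\delta^{-1}\}$, in a fixed metric on $X$. By what we have shown, its $\lambda$-measure is at least $c/(4n^2)$. Letting $\eta\to0$ gives $\lambda(\Delta_{lk}(\delta))\geq c/(4n^2)$. \qed

\section{Couplings in higher rank}\label{sec:higher}

It remains to prove Proposition~\ref{prop:nopairs}. We first turn a coupling into a random walk along a root group, and then apply Proposition~\ref{prop:zoom} to the endpoint of the walk.

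\subsection{A random walk along a root group}

\begin{Lemma}\label{lem:walk}
Let $\mu$ be an $A$-invariant probability measure on $Y$, and let $\lambda$ be a coupling of $\mu$ with $\lambda(\Delta_{ij}(\delta))>0$. There are $h>0$ and $B\geq2$ with the following property. For every $m\geq1$ there are a random point $z$ and a random real number $s$, with $|s|\leq B^{m+1}$, such that $z$ and $zu_{ij}(s)$ both have law $\mu$ and
\[
\Ent(\floor s\mid z)\geq hm .
\]
\end{Lemma}

\begin{proof}
Write $u=u_{ij}$. Let $\lambda^*$ be the image of $\lambda$ under interchange of the two coordinates. The restriction of $(\lambda+\lambda^*)/4$ to the symmetric set $\Delta_{ij}(\delta)$ has two equal marginals $\nu$, and $0\neq\nu\leq\mu/2$. Add to this restriction the measure $\mu-\nu$, placed on the diagonal of $Y\times Y$. The result is a coupling of $\mu$. It is the law of a random pair $(y,y')$ with
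\[
y'=yu(r),\qquad r=0\quad\text{or}\quad\delta\leq|r|\leq\delta^{-1}.
\]
Here $r$ is determined by $(y,y')$, by the last assertion of Lemma~\ref{lem:aperiodic}. The conditional probability $\Prob(r\neq0\mid y)=\frac{d\nu}{d\mu}(y)$ is at most $1/2$ and is not almost surely zero. Thus
\[
h:=\Ent(1_{r\neq0}\mid y)>0 .
\]

Put $B=5\delta^{-2}$, and choose $a\in A$ with $a_j/a_i=B$. For each $q$, the law of $(ya^q,y'a^q)$ is again a coupling of $\mu$. We may therefore form a Markov chain $z_m,z_{m-1},\dots,z_0$ in which $(z_q,z_{q-1})$ has this law. Each $z_q$ has law $\mu$, and
\[
z_{q-1}=z_qu(s_q),\qquad s_q=0\quad\text{or}\quad\delta B^q\leq|s_q|\leq\delta^{-1}B^q .
\]
Take $z=z_m$ and $s=s_1+\dots+s_m$. Then $zu(s)=z_0$ and $|s|\leq2\delta^{-1}B^m\leq B^{m+1}$.

Let $\mathcal F_q$ be the $\sigma$-algebra generated by $z_m,\dots,z_q$, and put $\beta_q=1_{s_q\neq0}$. The Markov property gives $\Ent(\beta_q\mid\mathcal F_q)=h$. The number $\floor s-\sum_{p>q}s_p$ differs from $s_q$ by at most
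\[
1+\delta^{-1}(B+\dots+B^{q-1})\leq2\delta^{-1}B^{q-1}<\tfrac12\delta B^q .
\]
So $\floor s$ and $\mathcal F_q$ together determine $\beta_q$. Since $\beta_q$ is also $\mathcal F_{q-1}$-measurable,
\[
\Ent(\floor s\mid\mathcal F_q)=\Ent(\beta_q\mid\mathcal F_q)+\Ent(\floor s\mid\beta_q,\mathcal F_q)\geq h+\Ent(\floor s\mid\mathcal F_{q-1}).
\]
Summing over $q=1,\dots,m$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nopairs}}
Suppose that some coupling of $\mu$ gives positive mass to $\Delta_{ij}(\delta)$. Since $n\geq3$, we can choose $k\notin\{i,j\}$.

For large $m$ take $z$ and $s$ from Lemma~\ref{lem:walk}, and put $x=zu_{ij}(s)$ and $R=B^{m+1}$. Let $T$ be the least integer with $\sqrt n\,2^{-T}\leq R^{-N}$, so that $T\asymp m$. (Implied constants may now depend on $B$.) By Proposition~\ref{prop:returns}, the pair $(z,Q^k_T(x))$ confines $\floor s$ to $O(m^n)$ values. Hence
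\[
hm\leq\Ent(\floor s\mid z)\leq\Ent\bigl(Q^k_T(x)\mid z\bigr)+O(\log m).
\]
Thus Proposition~\ref{prop:zoom} applies. Along a subsequence it provides random points $x'$ and elements $a\in A$, both depending on $m$, such that the laws of $(xa,x'a)$ converge to a coupling $\lambda'$ with
\begin{equation}\label{eq:positive}
\lambda'(\Delta_{lk}(\delta'))>0\qquad\text{for some $l\neq k$ and $\delta'>0$.}
\end{equation}

The pair $(x',z)$ has the same law as $(x,z)$. So $x$ and $x'$ both have law $\mu$, and almost surely both lie on $zU_{ij}$. Lemma~\ref{lem:hopf} gives $S_{lk}(x)=S_{lk}(x')$ almost surely, and then \eqref{eq:scaling} gives
\begin{equation}\label{eq:equal}
S_{lk}(xa)=S_{lk}(x'a)\qquad\text{almost surely.}
\end{equation}

We pass this equality to the limit. The countably many functions $y\mapsto\dist(q,S_{lk}(y))$, $q\in\Q$, determine the closed set $S_{lk}(y)$. They are lower semicontinuous because $Y$ is closed, and so they are Borel. Given $\eta>0$, Lusin's theorem provides a compact set $K\subset Y$ with $\mu(K)\geq1-\eta$ on which they are all continuous. The set
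\[
Z=\{(y,y')\in K\times K:S_{lk}(y)=S_{lk}(y')\}
\]
is then closed. Both $xa$ and $x'a$ have law $\mu$, so by \eqref{eq:equal} the pair $(xa,x'a)$ lies in $Z$ with probability at least $1-2\eta$. Therefore $\lambda'(Z)\geq1-2\eta$.

By Lemma~\ref{lem:aperiodic}, $Z$ is disjoint from $\Delta_{lk}(\delta')$. Hence $\lambda'(\Delta_{lk}(\delta'))\leq2\eta$ for every $\eta>0$, contrary to \eqref{eq:positive}. This proves Proposition~\ref{prop:nopairs}, and with it Theorem~\ref{thm:main}. \qed

\begin{Remark}
Propositions~\ref{prop:zoom} and~\ref{prop:nopairs} do not involve periodic orbits. Together they show that if $n\geq 3$ and $x$ has any compactly supported $A$-invariant law, then $\Ent(Q^k_T(x))=o(T)$ for every $k$. This is the counterpart here of the assertion in \cite[Corollary 1.4]{EKL} that an ergodic measure of positive entropy is not compactly supported.
\end{Remark}

\end{document}
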